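\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[centering]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\orig}{\mathbf{0}}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[A short proof of subdiffusivity on the IPC]{A short proof of subdiffusivity for random walk on the 2D invasion percolation cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of M.~Damron, J.~Hanson and P.~Sosoe that simple random walk on the planar invasion percolation cluster almost surely needs at least $n^{2+\eta_1\eta_2/2+\epsilon_0}$ steps to reach a large distance $n$. Here $\eta_1$ and $\eta_2$ are one-arm and two-arm exponents. The argument yields every exponent smaller than $2+\eta_1/(2-\eta_1)$, which is a stronger statement. It rests on a weighted energy estimate for the generating function of the exit time, and on the fact that in many annuli the invaded region is exactly a piece of Bernoulli percolation. Neither local times nor bounds on the chemical distance are needed.
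\end{abstract}

\maketitle

\section{\large{Introduction}}

The rigorous study of anomalous diffusion on critical clusters began with H.~Kesten \cite{K1}, who showed that random walk on the two-dimensional incipient infinite cluster (IIC) is subdiffusive. The walk can only advance along a backbone, and the backbone carries a small fraction of the volume. M.~Damron, J.~Hanson and P.~Sosoe \cite[Theorem~1]{DHS} proved an almost sure version of this result for the invasion percolation cluster (IPC), with an explicit exponent. Our aim is to derive their theorem by a much shorter route.

Write $S(n)=[-n,n]^2$ and let $\PP_{p_c}$ be critical bond percolation on $\mathbb{Z}^2$. Throughout, $\eta_1,\eta_2>0$ are any exponents for which
\begin{align}
\PP_{p_c}(\orig \text{ is connected to } [n,\infty)\times\mathbb{R})&\le \C_1n^{-\eta_1},\label{eq:onearm}\\
\PP_{p_c}(\orig \text{ has two disjoint open connections to } S(n)^c)&\le \C_2n^{-\eta_2}.\label{eq:twoarm}
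\end{align}

\begin{theorem}\label{thm:main}
Let $X$ be simple random walk on the IPC started at $\orig$, and let
\[\tau(n)=\inf\{k\ge0:|X(k)|_\infty=n\}.\]
Fix $0<\kappa<\eta_1/(2-\eta_1)$. For almost every realization of the IPC and of the walk, there is a random $n_0$ such that
\begin{equation}\label{eq:main}
\tau(n)\ge n^{2+\kappa}\quad\text{for } n\ge n_0.
\end{equation}
In particular, almost surely $\tau(n)\ge n^{2+\frac12\eta_1\eta_2+\epsilon_0}$ for all large $n$, with $\epsilon_0=\eta_1^2/4$.
\end{theorem}

\begin{Remark}
The last assertion is the theorem of \cite{DHS}, with an explicit $\epsilon_0$. The proof there combines the Carne--Varopoulos inequality, Kesten's comparison of local times, and the chemical distance bounds of M.~Aizenman, A.~Burchard and A.~Pisztora \cite{AB,P}. Its volume estimates need four-arm and five-arm bounds, arms with defects, Russo's formula and a Peierls argument. None of these appears below. Besides textbook tools, we quote only the three classical estimates of Section~\ref{sec:length}.
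\end{Remark}

We deduce Theorem~\ref{thm:main} from a statement about independent percolation. In it, $L(p)$ is the correlation length, whose definition is recalled in Section~\ref{sec:length}, and
\[p_n=\sup\{p>p_c: L(p)>n^{2/3}\}.\]

\begin{theorem}[Fast exits in near-critical percolation]\label{thm:bernoulli}
Let $\mathbf{P}^\omega$ be the law of simple random walk started at $\orig$ on the open edges of a configuration $\omega$. Set $\tau(n)=\infty$ if $\orig$ is not connected to $\partial S(n)$. For every $0<\kappa<\eta_1/(2-\eta_1)$ and $M>0$,
\[\sup_{p_c\le p\le p_n}\EE_p\,\mathbf{P}^\omega\big(\tau(n)\le n^{2+\kappa}\big)=O(n^{-M}).\]
\end{theorem}

\begin{Remark}
By quasi-multiplicativity of the one-arm probability, the IIC measure of \cite{K2}, restricted to the edges of $S(n)$, has density $O(n^{1/2})$ with respect to $\PP_{p_c}$. Theorem~\ref{thm:bernoulli} and the Borel--Cantelli lemma therefore give \eqref{eq:main} on the IIC as well.
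\end{Remark}

After \cite{K1} and \cite{DHS}, the closest work is that of S.~Ganguly and J.~R.~Lee \cite{GL}. They applied Markov type inequalities to metrics supported on backbones, and bounded the mean square chemical displacement on the IIC. Their exponent is $2+\eta_{21}/(2-\eta_1)$, where $\eta_{21}\ge\eta_1$ governs the ratio of the two-arm to the one-arm probability. We also use a metric supported on the backbone. However, their argument needs the environment to be stationary as seen from the walker, which is not available for the IPC. Scaling limits of the walk on critical clusters have recently been obtained, by far more elaborate methods, on the triangular lattice \cite{DMMY} and in high dimensions \cite{CCF}.

Several of our other ingredients have a history. Comparing cluster and backbone volumes at an intermediate scale is Kesten's idea \cite{K1}, as is attaching volume to a lowest crossing. Lemma~\ref{lem:walk} is an instance of the exponential weight method of Combes--Thomas, Agmon and Davies \cite{CT,A,D}. Sharper moment bounds of the kind in Lemma~\ref{lem:backbone} are found in \cite{Ng,BCKS,DHS,Ki}. The description of the invasion through ponds, and the use of circuits to decouple it, are familiar from \cite{DSV,DS}.

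Section~\ref{sec:invasion} defines the model and lists the results we quote. Theorem~\ref{thm:bernoulli} is proved in Section~\ref{sec:bernoulli} and Theorem~\ref{thm:main} in Section~\ref{sec:comparison}. The proofs of two volume estimates are postponed to Section~\ref{sec:volume}.

\subsection{Notation}
We abbreviate $|x|_\infty$ to $|x|$ and put
\[S(n,v)=\{x\in\mathbb{Z}^2:|x-v|\le n\},\qquad \partial S(n,v)=\{x\in\mathbb{Z}^2:|x-v|=n\},\]
omitting $v$ when $v=\orig$. Bond percolation with parameter $p$ is denoted by $\PP_p$, and $p_c=1/2$. The event that an open path joins $A$ to $B$ is written $A\to B$, and
\[\pi(p,n)=\PP_p(\orig\to\partial S(n)),\qquad \pi(n)=\pi(p_c,n).\]
For a real function $f$ on the sites of a finite graph $G$, we set
\[\|f\|_G^2=\sum_{x\in G}f(x)^2,\qquad \cE_G(f)=\sum_{\{x,y\}\in E(G)}(f(x)-f(y))^2.\]
The $\C_i$ are positive constants. The relation $a\lesssim b$ means $a\le Cb$ for a deterministic constant $C$. This constant may depend on fixed exponents such as $\kappa$, but never on $p$ or on a length scale. Dependence on a further parameter $k$ is indicated by $\lesssim_k$.

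\section{\large{Invasion percolation}}\label{sec:invasion}

\subsection{The model}
Give the edges of $\mathbb{Z}^2$ independent weights $w(e)$, uniform on $[0,1]$, and call their joint law $\PP$. An edge is \emph{$p$-open} if $w(e)\le p$, and \emph{$p$-closed} otherwise. The invasion starts from the single site $\orig$. At each step it accepts the lightest edge that has an invaded endpoint and has not yet been accepted, together with the endpoints of that edge. The IPC is the graph formed by all accepted edges.

For any $p$, a $p$-closed edge is accepted only when every $p$-open cluster met so far has been exhausted, and it brings in at most one new site. So the invasion enters $p$-open clusters one at a time, and stays in each until it is exhausted. This has two consequences, valid for all $p$ at once.
\begin{enumerate}
\item[(I1)] The IPC contains, with all its edges, every finite $p$-open cluster that it meets.
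\item[(I2)] After meeting an infinite $p$-open cluster, the invasion accepts only $p$-open edges.
\end{enumerate}

\subsection{Correlation length and the one-arm probability}\label{sec:length}
We use freely planar duality, the Harris--FKG and BK inequalities, and the Russo--Seymour--Welsh (RSW) estimates \cite{G}. We also use the basic property of the lowest open crossing $\Gamma$ of a rectangle: the event $\{\Gamma=\gamma\}$ depends only on the edges on or below $\gamma$ \cite[Prop.~2.3]{K4}.

For $p>p_c$, let $L(p)$ be the least $n$ such that $[0,n]^2$ has an open horizontal crossing with $\PP_p$-probability at least $1-\varepsilon$, where $\varepsilon$ is a fixed small constant. The following estimates are standard; see also \cite{No} and the summary in \cite[Section~2.2]{DSV}.
\begin{enumerate}
\item \cite[(3.61)]{K3} For $m\ge1$ and $0\le l\le m$,
\begin{equation}\label{eq:sqrt}
\pi(l)^2\lesssim\frac{m}{l+1}\,\pi(m)^2.
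\end{equation}
\item \cite[Theorem~1]{K3} For $p>p_c$ and $l\le L(p)$, we have $\pi(p,l)\lesssim\pi(l)$.
\item \cite[(2.6), (2.8)]{J}, \cite[(10)]{DSV} For $p>p_c$, the $\PP_p$-probability that a closed dual circuit of diameter at least $n$ surrounds $\orig$ is $\lesssim\exp(-\C_3n/L(p))$.
\end{enumerate}
Since $\pi(p,l)$ is continuous and increasing in $p$, the second item gives
\begin{equation}\label{eq:stable}
\pi(p,l)\lesssim\pi(l)\quad\text{for } p\le p_n,\ l\le n^{2/3}.
\end{equation}
By \eqref{eq:onearm} and symmetry, $\pi(n)\lesssim n^{-\eta_1}$. Taking $l=0$ in \eqref{eq:sqrt} then shows that $\eta_1\le1/2$.

\section{\large{Proof of Theorem~\ref{thm:bernoulli}}}\label{sec:bernoulli}

Here is the plan. A path to $\partial S(n)$ must make about $n$ steps in the set $B$ of sites with two arms to an intermediate distance $q$. Each such site lies in a local cluster much larger than the nearby part of $B$. Hence a function of small energy has little of its $\ell^2$ mass on $B$. The first lemma turns these two facts into a bound on the exit time.

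\subsection{A weighted energy estimate}

\begin{lemma}\label{lem:walk}
Let $G$ be a finite connected subgraph of $\mathbb{Z}^2$ containing $\orig$. Let $A$ and $B$ be sets of sites of $G$, with $A\ne\emptyset$ and $\orig\notin A$. Suppose that every path in $G$ from $\orig$ to $A$ uses at least $\ell$ edges with both endpoints in $B$. Suppose also that, for some $0<\theta\le1$ and $t\ge2$,
\begin{equation}\label{eq:form}
4\theta^2\sum_{x\in B}f(x)^2\le\cE_G(f)+\frac1{2t}\|f\|_G^2\quad\text{for all } f.
\end{equation}
Then the hitting time $T$ of $A$ by simple random walk on $G$ satisfies
\[\mathbf{P}_{\orig}(T\le t)\le12\sqrt{t\,\sharp A}\;e^{-\theta\ell}.\]
\end{lemma}

\begin{proof}
Put $s=1-1/t$ and $h(x)=\mathbf{E}_x s^T$. Then $h=1$ on $A$, and the Markov property gives
\begin{equation}\label{eq:harmonic}
\deg(x)h(x)\le4\cdot\mathbf{1}_A(x)+s\sum_{y\sim x}h(y),\qquad x\in G.
\end{equation}
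Let $\phi(x)$ be $\theta$ times the least number of edges with both endpoints in $B$ on a path from $x$ to $A$. Thus $\phi=0$ on $A$ and $\phi(\orig)\ge\theta\ell$. Moreover, $\phi$ changes by at most $\theta$ across edges with both endpoints in $B$, and does not change across other edges.

Set $f=e^\phi h$. Multiplying \eqref{eq:harmonic} by $e^{2\phi(x)}h(x)$ and summing over $x$, we get
\[\sum_x\deg(x)f(x)^2\le4\,\sharp A+2s\sum_{\{x,y\}\in E(G)}\cosh(\phi(x)-\phi(y))f(x)f(y).\]
Subtract $2s\sum_{\{x,y\}}f(x)f(y)$ from both sides. The left side becomes
\[(1-s)\sum_x\deg(x)f(x)^2+s\,\cE_G(f).\]
On the right, use $\cosh\theta-1\le\theta^2$ and $2f(x)f(y)\le f(x)^2+f(y)^2$. As all degrees lie between $1$ and $4$,
\[\frac1t\|f\|_G^2+s\,\cE_G(f)\le4\,\sharp A+4s\theta^2\sum_{x\in B}f(x)^2.\]
By \eqref{eq:form}, it follows that $\|f\|_G^2\le8t\,\sharp A$. Since $s^{-t}\le4$, Markov's inequality gives
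\[\mathbf{P}_{\orig}(T\le t)\le4h(\orig)\le4e^{-\theta\ell}f(\orig)\le4\sqrt{8t\,\sharp A}\;e^{-\theta\ell}.\qedhere\]
\end{proof}

\subsection{Two volume estimates}
For an integer $q\ge2$, let $B(q)$ be the set of sites $x$ joined to $\partial S(q,x)$ by two edge-disjoint open paths. Let $H_x$ be the open cluster of $x$ in the configuration restricted to $S(2q,x)$. The next two lemmas are proved in Section~\ref{sec:volume}.

\begin{lemma}\label{lem:backbone}
For $p_c\le p\le p_n$, $2\le q\le n^{2/3}$ and every integer $k\ge1$,
\[\EE_p\big[\sharp(B(q)\cap S(2q))\big]^k\lesssim_k\big(q^2\pi(q)^2\log q\big)^k.\]
\end{lemma}

\begin{lemma}\label{lem:volume}
For $p\ge p_c$ and integers $1\le r\le q$,
\[\PP_p\big(\orig\to\partial S(q),\ \sharp H_{\orig}<\C_4r^2\pi(r)\big)\lesssim q\exp(-\C_5q/r).\]
\end{lemma}

\subsection{End of the proof}
Choose $0<\delta<1/4$ so small that $\kappa+4\delta<(1-2\delta)\eta_1/(2-\eta_1)$, and set
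\[q=\big\lfloor n^{(1-2\delta)/(2-\eta_1)}\big\rfloor,\qquad a=n^{-\delta}q^2\pi(q),\qquad b=n^{\delta}q^2\pi(q)^2.\]
For large $n$ we have $n^{1/4}\le q\le n^{2/3}$. Consider the events
\begin{align*}
E_1(n)&=\{\sharp(B(q)\cap S(2q,y))\le b\text{ for all } y\in S(2n)\},\\
E_2(n)&=\{\sharp H_x\ge a\text{ for all } x\in B(q)\cap S(n)\}.
\end{align*}
Each fails with probability $O(n^{-M})$, uniformly in $p\in[p_c,p_n]$, by a union bound. For $E_1(n)$, use Markov's inequality and Lemma~\ref{lem:backbone} with $k>(M+2)/\delta$. For $E_2(n)$, use Lemma~\ref{lem:volume} with $r=\lceil q/(\log q)^2\rceil$, noting that $\C_4r^2\pi(r)\ge a$ for large $n$.

Fix $\omega\in E_1(n)\cap E_2(n)$ in which $\orig\to\partial S(n)$. Let $G$ be the open cluster of $\orig$ in $S(2n)$; up to time $\tau(n)$, our walk is the walk on $G$. We apply Lemma~\ref{lem:walk} with
\[A=G\cap\partial S(n),\qquad B=G\cap B(q)\cap S(n),\qquad\theta=n^{\delta-1},\qquad t=n^{2+\kappa}.\]
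On a self-avoiding path in $G$ from $\orig$ to $A$, every site $x$ with $q\le|x|\le n-q$ belongs to $B$, because the path itself supplies the two arms. So we may take $\ell=n-2q\ge n/2$.

To verify \eqref{eq:form}, let $x\in B$. The graph $H_x$ is a connected subgraph of $G$ with between $a$ and $25q^2$ sites. For $y\in H_x$, the Cauchy--Schwarz inequality along a self-avoiding path from $x$ to $y$ in $H_x$ gives $f(x)^2\le2f(y)^2+50q^2\cE_{H_x}(f)$. Averaging over $y$,
\[f(x)^2\le\frac2a\|f\|_{H_x}^2+50q^2\cE_{H_x}(f).\]
On $E_1(n)$, a given site or edge lies in $H_x$ for at most $b$ sites $x\in B$. Therefore
\[\sum_{x\in B}f(x)^2\le\frac{2b}a\|f\|_G^2+50q^2b\,\cE_G(f).\]
This implies \eqref{eq:form} for all large $n$, since by the choice of $q$ and $\delta$,
\[\theta^2q^2b\lesssim n^{3\delta-2}q^{4-2\eta_1}\le n^{-\delta},\qquad \theta^2t\,\frac ba\lesssim n^{\kappa+4\delta}q^{-\eta_1}\to0.\]
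Lemma~\ref{lem:walk} now yields $\mathbf{P}^\omega(\tau(n)\le n^{2+\kappa})\lesssim n^2\exp(-n^\delta/2)$, and Theorem~\ref{thm:bernoulli} follows.\qed

\section{\large{Comparison with Bernoulli percolation}}\label{sec:comparison}

\subsection{A key lemma}
Define
\[\hat p_n=\inf\{p: S(4n)\text{ meets an infinite $p$-open cluster}\}.\]
Almost surely $\hat p_n\ge p_c$. An infinite self-avoiding path can be restarted at its last visit to $S(4n)$, so $\hat p_n$ does not depend on the weights of the edges with both endpoints in $S(4n)$. Hence, \emph{given $\hat p_n$, the $\hat p_n$-open edges of $S(4n)$ form a Bernoulli percolation with parameter $\hat p_n$}.

If $\hat p_n>p$, then a $p$-closed dual circuit surrounds $S(4n)$. Since $L(p)\le n^{2/3}$ for $p>p_n$, letting $p\downarrow p_n$ in item (3) of Section~\ref{sec:length} gives
\begin{equation}\label{eq:level}
\PP(\hat p_n>p_n)\lesssim\exp(-\C_3n^{1/3}).
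\end{equation}

Let $D_n$ be the event that $S(2n)\setminus S(n)$ and $S(8n)\setminus S(4n)$ contain $p_c$-open circuits around $\orig$ which are joined by a $p_c$-open path in $S(8n)\setminus S(n)$. By RSW and FKG, $\PP(D_n)\ge\C_6$.

\begin{lemma}\label{lem:pond}
Almost surely on $D_n$, the following holds for every site $y$ of the IPC with $2n<|y|<4n$: an edge $e$ at $y$ belongs to the IPC if and only if it is $\hat p_n$-open.
\end{lemma}

\begin{proof}
By independence, almost surely $w(e)\ne\hat p_n$. If $w(e)<\hat p_n$, the $w(e)$-open cluster of $y$ is finite, so $e$ is in the IPC by (I1).

If $w(e)>\hat p_n$, choose $p$ strictly between these two numbers. An infinite $p$-open path from $S(4n)$ meets the outer circuit, so the inner circuit lies in an infinite $p$-open cluster. The invasion cannot reach an endpoint of $e$ without meeting the inner circuit. By (I2), it never accepts $e$.
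\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $\kappa'$ with $\kappa<\kappa'<\eta_1/(2-\eta_1)$. Between times $\tau(3n)$ and $\tau(4n)$, the walk goes from some $x\in\partial S(3n)$ to $\partial S(n,x)$. On $D_n$, Lemma~\ref{lem:pond} shows that until it hits $\partial S(n,x)$, it moves as the walk on the $\hat p_n$-open edges of $S(n,x)\subset S(4n)$.

Use the strong Markov property at $\tau(3n)$ and sum over the $24n$ possible sites $x$. Conditioning on $\hat p_n$, and applying Theorem~\ref{thm:bernoulli} with $M=2$ together with \eqref{eq:level}, we find that under the joint law of the weights and the walk,
\[\operatorname{Prob}\big(D_n,\ \tau(4n)\le n^{2+\kappa'}\big)\lesssim\exp(-\C_3n^{1/3})+n\cdot n^{-2}.\]
This is summable along $n=8^i$. So almost surely $\tau(4\cdot8^i)>8^{i(2+\kappa')}$ for all large $i$ such that $D_{8^i}$ occurs.

The events $D_{8^i}$ are independent, and $\sum_j(1-\C_6)^{\sqrt j}<\infty$. Thus almost surely, for all large $j$, one of them occurs with $j-\sqrt j\le i\le j$. For $4\cdot8^j\le n<4\cdot8^{j+1}$, monotonicity of $\tau$ gives
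\[\tau(n)\ge8^{(j-\sqrt j)(2+\kappa')}=n^{2+\kappa'-o(1)},\]
which proves \eqref{eq:main}.

For the last assertion, we check that $\eta_2\le1$. By RSW, the rectangle $[-2n,2n]\times[-n,n]$ has an open horizontal crossing with $\PP_{p_c}$-probability bounded below. Such a crossing visits one of the $2n+1$ sites of the rectangle on the vertical axis, and that site has two disjoint open connections to distance $2n$. So the left side of \eqref{eq:twoarm} is $\gtrsim1/n$, as required. Consequently
\[\frac12\eta_1\eta_2+\frac{\eta_1^2}4\le\frac{\eta_1}2+\frac{\eta_1^2}4<\frac{\eta_1}{2-\eta_1},\]
and the left side is an admissible value of $\kappa$.\qed

\section{\large{Proofs of the volume estimates}}\label{sec:volume}

\subsection{Proof of Lemma~\ref{lem:backbone}}
For $x_1,\dots,x_k\in S(2q)$, not necessarily distinct, set
\[d_i=1+\min_{j\ne i}|x_i-x_j|\le5q,\qquad W(x_1,\dots,x_k)=\prod_{i=1}^k\frac{5q}{d_i},\]
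with $d_1=5q$ when $k=1$. The boxes $S(\lfloor d_i/5\rfloor,x_i)$ have radius at most $q$ and share no edges. By independence, the BK inequality, \eqref{eq:stable} and \eqref{eq:sqrt},
\[\PP_p(x_1,\dots,x_k\in B(q))\le\prod_{i=1}^k\pi(p,\lfloor d_i/5\rfloor)^2\lesssim_k\pi(q)^{2k}\,W(x_1,\dots,x_k).\]
It remains to show that the sum of $W$ over all $k$-tuples is $\lesssim_k(q^2\log q)^k$. This is clear for $k=1$, and we proceed by induction.

Add a point $y$ to the tuple. Let $x_i$ be an old point nearest to $y$, and put $d=1+|y-x_i|$. The new point contributes a factor $5q/d$. The factor of $x_i$ becomes $\max(5q/d_i,5q/d)$, so it is multiplied by at most $5q/d$. For $j\ne i$, the factor of $x_j$ at most doubles, because $d_j\le1+|x_j-x_i|\le2(1+|x_j-y|)$. Therefore
\[\sum_{y\in S(2q)}\frac{W(x_1,\dots,x_k,y)}{W(x_1,\dots,x_k)}\le2^k\sum_{i=1}^k\sum_{y\in S(2q)}\frac{25q^2}{(1+|y-x_i|)^2}\lesssim_kq^2\log q,\]
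which completes the induction.\qed

\subsection{Proof of Lemma~\ref{lem:volume}}
We first describe a local event that attaches many sites to any long path passing nearby. Let $F(z)$ be the event that $S(2r,z)$ contains a connected open subgraph with at least $\C_4r^2\pi(r)$ sites, which is joined by an open path in $S(4r,z)$ to an open circuit around $z$ in $S(4r,z)\setminus S(3r,z)$. We claim that for a suitable $\C_4$,
\begin{equation}\label{eq:trap}
\PP_p(F(z))\ge\C_7\quad\text{for all } p\ge p_c,\ r\ge1.
\end{equation}

As $F(z)$ is increasing, we may take $p=p_c$ and $z=\orig$. Let $N$ count the sites of $S(r)$ connected to $\partial S(2r)$. By \eqref{eq:sqrt}, $\EE_{p_c}N\ge r^2\pi(3r)\gtrsim r^2\pi(r)$, and
\[\EE_{p_c}N^2\le\sum_{x,y\in S(r)}\pi(\lfloor|x-y|/3\rfloor)^2\lesssim\sum_{x,y\in S(r)}\frac{r\,\pi(r)^2}{1+|x-y|}\lesssim r^4\pi(r)^2.\]
By the Paley--Zygmund inequality, $N\ge\C_4r^2\pi(r)$ with probability bounded below. By RSW and FKG, this remains true if we also ask for open circuits around $\orig$ in $S(2r)\setminus S(r)$ and in $S(4r)\setminus S(3r)$, and for an open path from $S(r)$ to $\partial S(4r)$. The first circuit connects all $N$ sites within $S(2r)$, and the path joins it to the second. This proves \eqref{eq:trap}.

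Suppose now that $\orig\to\partial S(q)$. By symmetry, at the cost of a factor $4$, we may assume that an open path from $\orig$ first meets $\partial S(q)$ on the right side. Let $u$ be its last site on the vertical axis before that. Then $u\in H_{\orig}$, and from $u$ the path crosses $[0,q]\times[-q,q]$ horizontally, touching the vertical sides only at its endpoints. There are $2q+1$ choices of $u$, and we fix one.

Let $\Gamma$ be the lowest such open crossing starting at $u$. (It is the ordinary lowest crossing once the edges leaving the left side at other sites are deleted.) It suffices to show that, given $\Gamma=\gamma$, the cluster of $u$ in $S(2q)$ has fewer than $\C_4r^2\pi(r)$ sites with probability at most $(1-\C_7)^J$, where $J=\lfloor q/(10r)\rfloor$.

The complement of $\gamma$ in the strip $[0,q]\times\mathbb{R}$ has an upper component $U$. Call an edge of the strip \emph{free} if it has an endpoint in $U$. The event $\{\Gamma=\gamma\}$ does not depend on the free edges. Keep their states, and resample all other edges independently. Given $\Gamma=\gamma$, the resulting configuration $\omega'$ has law $\PP_p$.

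For $1\le j\le J$, let $h_j$ be the greatest height of a site of $\gamma$ whose first coordinate is within $3r$ of $(10j-5)r$, and put
\[z_j=\big((10j-5)r,\ h_j+3r\big).\]
The boxes $S(4r,z_j)$ are disjoint, and lie in $S(2q)$ and in the interior of the strip. The box $S(2r,z_j)$ lies in $U$. The path $\gamma$ visits $S(3r,z_j)$, so it meets every circuit around $z_j$ in $S(4r,z_j)\setminus S(3r,z_j)$.

If $F(z_j)$ occurs in $\omega'$, there is thus an $\omega'$-open path in $S(4r,z_j)$ from the large subgraph of $S(2r,z_j)$ to $\gamma$. Stop this path when it first meets $\gamma$. Its edges and those of the subgraph are all free, so they are open in the original configuration. The cluster of $u$ in $S(2q)$ then has at least $\C_4r^2\pi(r)$ sites. The events $F(z_j)$ are independent, so by \eqref{eq:trap} they all fail with probability at most $(1-\C_7)^J$.\qed

\begin{thebibliography}{DMMY}

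\bibitem[A]{A} Agmon, S., \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem[AB]{AB} Aizenman, M., Burchard, A., \emph{H\"older regularity and dimension bounds for random curves}, Duke Math. J., \textbf{99}, 1999.

\bibitem[BCKS]{BCKS} Borgs, C., Chayes, J. T., Kesten, H., Spencer, J., \emph{Uniform boundedness of critical crossing probabilities implies hyperscaling}, Random Structures Algorithms, \textbf{15}, 1999.

\bibitem[CCF]{CCF} Cabezas, M., Croydon, D. A., Fribergh, A., \emph{Scaling limits of random walks on critical percolation clusters}, arXiv:2612.14042, 2026.

\bibitem[CT]{CT} Combes, J. M., Thomas, L., \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys., \textbf{34}, 1973.

\bibitem[DHS]{DHS} Damron, M., Hanson, J., Sosoe, P., \emph{Subdiffusivity of random walk on the 2D invasion percolation cluster}, Stochastic Process. Appl., \textbf{123}, 2013; arXiv:1210.7267.

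\bibitem[DS]{DS} Damron, M., Sapozhnikov, A., \emph{Limit theorems for 2D invasion percolation}, Ann. Probab., \textbf{40}, 2012.

\bibitem[DSV]{DSV} Damron, M., Sapozhnikov, A., V\'agv\"olgyi, B., \emph{Relations between invasion percolation and critical percolation in two dimensions}, Ann. Probab., \textbf{37}, 2009.

\bibitem[DMMY]{DMMY} \DJ ankovi\'c, I., Markering, M., Miller, J., Yuan, Y., \emph{The scaling limit of random walk and the intrinsic metric on planar critical percolation}, arXiv:2604.14122, 2026.

\bibitem[D]{D} Davies, E. B., \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math., \textbf{109}, 1987.

\bibitem[GL]{GL} Ganguly, S., Lee, J. R., \emph{Chemical subdiffusivity of critical 2D percolation}, Comm. Math. Phys., \textbf{389}, 2022; arXiv:2005.08934.

\bibitem[G]{G} Grimmett, G., \emph{Percolation}, Second Edition, Springer, 1999.

\bibitem[J]{J} J\'arai, A. A., \emph{Invasion percolation and the incipient infinite cluster in 2D}, Comm. Math. Phys., \textbf{236}, 2003.

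\bibitem[K1]{K1} Kesten, H., \emph{Subdiffusive behavior of random walk on a random cluster}, Ann. Inst. H. Poincar\'e Probab. Statist., \textbf{22}, 1986.

\bibitem[K2]{K2} Kesten, H., \emph{The incipient infinite cluster in two-dimensional percolation}, Probab. Theory Related Fields, \textbf{73}, 1986.

\bibitem[K3]{K3} Kesten, H., \emph{Scaling relations for 2D-percolation}, Comm. Math. Phys., \textbf{109}, 1987.

\bibitem[K4]{K4} Kesten, H., \emph{Percolation theory for mathematicians}, Birkh\"auser, 1982.

\bibitem[Ki]{Ki} Kiss, D., \emph{Large deviation bounds for the volume of the largest cluster in 2D critical percolation}, Electron. Commun. Probab., \textbf{19}, 2014.

\bibitem[Ng]{Ng} Nguyen, B. G., \emph{Typical cluster size for two-dimensional percolation processes}, J. Statist. Phys., \textbf{50}, 1988.

\bibitem[No]{No} Nolin, P., \emph{Near-critical percolation in two dimensions}, Electron. J. Probab., \textbf{13}, 2008.

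\bibitem[P]{P} Pisztora, A., \emph{Scaling inequalities for shortest paths in regular and invasion percolation}, Carnegie Mellon CNA preprint 00-CNA-001, 2000.

\end{thebibliography}
\end{document}
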